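\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title[Lifts of Frobenius]{An elementary proof of the dynamical Manin--Mumford theorem for lifts of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xie proved that, for a lift of Frobenius on $\P^N_{\C_p}$, a subvariety with a Zariski dense set of periodic points is periodic. We deduce this theorem from one polynomial identity and the Hilbert basis theorem, without perfectoid spaces, Galois theory or jet spaces. The same induction proves the Tate--Voloch property of periodic points and Xie's theorems on coherent backward orbits. In the appendix we apply it to lifts of Frobenius on proper schemes, with no polarization.
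\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sO$ be the valuation ring of $\C_p$ and let $q>1$ be a power of $p$. A \emph{lift of Frobenius on $\P^N_{\C_p}$} is an endomorphism
$$F=[x_0^q+p'P_0:\cdots:x_N^q+p'P_N],$$
where $|p'|<1$ and each $P_j\in\sO[x_0,\dots,x_N]$ is homogeneous of degree $q$. We fix such a map and write $\Per\subseteq\P^N(\C_p)$ for its set of periodic points. Subvarieties are always closed.

The statements in this introduction are those of Xie's paper \cite{Xie}. Our contribution is a short, self-contained proof of them.

\subsubsection*{Dynamical Manin--Mumford conjecture}
Guided by Raynaud's theorem on torsion points of abelian varieties, Zhang \cite{Zhang} asked whether a subvariety with a dense set of preperiodic points of a polarized endomorphism must be preperiodic. This fails in general \cite{GTZ}. For periodic points of lifts of Frobenius, however, there are no exceptions.

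\begin{thm}[{\cite[Theorem 1.1]{Xie}}]\label{thmmm}
If $V\subseteq\P^N_{\C_p}$ is a subvariety in which $V\cap\Per$ is Zariski dense, then $F^{\ell}(V)=V$ for some $\ell\geq1$.
\end{thm}

Medvedev and Scanlon \cite{MS} had obtained this for the coordinatewise action of a polynomial over $\Z_p$. We know of two proofs of the general statement, both found in \cite{Xie}.

Xie's proof makes the inverse limit of $\P^N$ along $F$ into a perfectoid space, tilts it to characteristic $p$, and controls $V$ there by Scholze's approximation lemma \cite[Corollary 6.7]{Scholze}. This method was developed further by Peng \cite{Peng} and Qiu \cite{Qiu}.

The second and shorter proof is due to Scanlon \cite[Section 4.5]{Xie}. It has three steps. A contraction argument shows that each residue polydisc contains exactly one periodic point. When $F$ is defined over $\overline{\Q}_p$, it follows that an iterate of $F$ acts on $\Per$ as a Frobenius element of a Galois group. Finally, a general $F$ is conjugated to one defined over $\overline{\Q}_p$ by a discontinuous automorphism of $\C_p$, whose construction rests on the Baire category theorem \cite[Lemma 6.3]{Xie}.

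Our proof needs none of these steps. It treats all coefficients in $\sO$ at once, and it does not use that $\C_p$ is complete or algebraically closed. It also keeps track of $p$-adic distances, which the last step of Scanlon's argument does not preserve. For this reason it gives the remaining statements as well.

\subsubsection*{Dynamical Tate--Voloch conjecture}
For a subvariety $V$, choose homogeneous polynomials $H_1,\dots,H_s$ over $\sO$ that define it, and put
$$d(y,V):=\max_{1\leq e\leq s}|H_e(y)|,$$
where the coordinates of $y\in\P^N(\C_p)$ are scaled so that $\max_j|y_j|=1$. The results below hold for every choice of the $H_e$.

Tate and Voloch \cite{TV} conjectured that the torsion points of a semiabelian variety which lie outside a subvariety stay at a distance from it that is bounded below; see \cite{Voloch} for a survey. The analogue for lifts of Frobenius goes back to Buium \cite{Buium}.

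\begin{thm}[{\cite[Theorem 1.2]{Xie}}]\label{thmtv}
For each subvariety $V\subseteq\P^N_{\C_p}$ there is $\delta>0$ such that $d(y,V)>\delta$ for all $y\in\Per\setminus V$.
\end{thm}

\subsubsection*{Dynamical Mordell--Lang conjecture}
A \emph{coherent backward orbit} is a sequence of points $(b_i)_{i\geq0}$ with $F(b_{i+1})=b_i$ for all $i$. Xie conjectured that, for any finite endomorphism of a complex variety, the times at which such a sequence visits a subvariety form a finite union of arithmetic progressions. Yang \cite[Proposition 1.10]{Yang} has recently found a counterexample on an abelian surface. For lifts of Frobenius, Xie proved the conjecture by the perfectoid method. In the next three statements, $(b_i)$ is a coherent backward orbit of $F$ in $\P^N(\C_p)$ and $V$ is a subvariety of $\P^N_{\C_p}$.

\begin{thm}[{\cite[Theorem 1.7]{Xie}}]\label{thmdml}
Suppose that $V$ is irreducible of positive dimension and that the $b_i$ lying in $V$ are Zariski dense in $V$. Then $F^\ell(V)=V$ for some $\ell\geq1$.
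\end{thm}

\begin{thm}[{\cite[Theorem 1.8]{Xie}}]\label{thmlimit}
Suppose that $d(b_{n_i},V)\to0$ for some sequence $n_0<n_1<\cdots$. Then $b_{n_i}\in V$ for all large $i$, and the whole backward orbit lies in $V\cup F(V)\cup\dots\cup F^r(V)$ for some $r\geq0$.
\end{thm}

\begin{cor}[{\cite[Corollary 1.9]{Xie}}]\label{cortv}
There is $c>0$ such that $d(b_i,V)>c$ whenever $b_i\notin V$.
\end{cor}

\subsubsection*{Overview of the proofs}
Modulo a suitable element $\omega$ of the maximal ideal of $\sO$, the map $F$ is the $q$-th power map and periodic points have coordinates in $\overline{\F}_p$. We show that, for a periodic point $y$, the congruence $H(y)\equiv0\pmod{\omega^m}$ is a Zariski closed condition on the reduction of $y$. For $m=1$ this is linear algebra. For larger $m$, composing $H$ with an iterate of $F$ and dividing by $\omega$ replaces the congruence by one modulo $\omega^{m-1}$. Thus $V\cap\Per$ is cut out by equations over $\overline{\F}_p$. Finitely many equations suffice, so they are defined over a finite field, and an iterate of $F$ preserves $V\cap\Per$.

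Several ideas here come from earlier work. Turning congruences into closed conditions in characteristic $p$ is the principle of the Greenberg transform \cite{Greenberg} and of Buium's $p$-jets \cite{Buiumjets}, and its use for Tate--Voloch statements is due to Buium \cite{Buium}. The polynomial $D$ in Lemma \ref{lemkey} is a variant of the $p$-derivation $(\phi(H)-H^p)/p$ attached to a lift of Frobenius $\phi$. The expansion \eqref{eqexp} and Lemma \ref{lemdich} have counterparts over the tilt of $\C_p$ in \cite[Lemmas 4.3, 4.4 and 5.1]{Xie}, and Xie also concludes by descending to a finite field. What we add is Lemma \ref{lemkey} and the induction built on it. They involve only ordinary polynomials, and they require neither a uniformizer nor an action of Frobenius on $\sO$.

\subsubsection*{The plan of the paper}
Section \ref{secpre} sets up the notation and proves the polynomial identity. Theorems \ref{thmmm} and \ref{thmtv} are proved in Section \ref{secper}, and the results on backward orbits in Section \ref{secback}. The appendix treats varieties other than $\P^N$.

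\section{Preliminary: reduction modulo $\omega$}\label{secpre}

\subsection{The coefficient field}
Fix $\omega\in\sO$ with $\max\{|p|,|p'|\}\leq|\omega|<1$. Put $A:=\sO/\omega\sO$, and denote reduction modulo $\omega$ by a bar. The ring $A$ has characteristic $p$, so
$$k:=\{a\in A \mid a^{q^n}=a\text{ for some }n\geq1\}$$
is a subring. It is a field. Indeed, every element of $A$ is nilpotent or a unit. If $a^{q^n}=a\neq0$, then $a$ is not nilpotent, so $a^{q^n-1}=1$. In particular, $A$ is a $k$-vector space.

\subsection{Forms}
A \emph{form} is a homogeneous polynomial in $x_0,\dots,x_N$. The coordinates of a point $y\in\P^N(\C_p)$ are always scaled so that $\max_j|y_j|=1$. This determines them up to a unit of $\sO$. Hence $|H(y)|$ is well defined for a form $H$ over $\sO$, and so is the condition $f(\bar y)=0$ for a form $f$ over $A$.

We also write $F$ for the tuple $(x_j^q+p'P_j)_j$. It preserves the scaling of coordinates and reduces to $(x_j^q)_j$ modulo $\omega$.

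Call $n\geq1$ a \emph{period} of a form $f$ over $k$ if $a^{q^n}=a$ for each coefficient $a$ of $f$. Finitely many forms over $k$ always have arbitrarily large common periods. If $n$ is a period of $f$, then
\begin{equation}\label{eqfrob}
f\circ F^n=f(x_0^{q^n},\dots,x_N^{q^n})=f^{q^n}.
\end{equation}

Let $H$ be a form over $\sO$. Any basis $c_1,\dots,c_t$ of the $k$-subspace of $A$ spanned by the coefficients of $\bar H$ gives an expansion
\begin{equation}\label{eqexp}
\bar H=c_1f_1+\dots+c_tf_t,
\end{equation}
where the $f_j$ are forms over $k$ of the same degree as $H$. (If $\bar H=0$, then $t=0$.)

\begin{lem}\label{lemkey}
Let $H$ and $f_1,\dots,f_t$ be as in \eqref{eqexp}, let $m\geq0$, and let $n$ be a common period of the $f_j$ with $q^n\geq m+1$. There is a form $D$ over $\sO$ such that, at every point $y$ with $f_1(\bar y)=\dots=f_t(\bar y)=0$,
$$|H(F^n(y))|\leq|\omega|^{m+1}\quad\Longleftrightarrow\quad|D(y)|\leq|\omega|^m.$$
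\end{lem}

\begin{proof}
Lift each $c_j$ to an element $\gamma_j\in\sO$ and each $f_j$ to a form $G_j$ over $\sO$. By \eqref{eqfrob} and \eqref{eqexp}, the forms $H\circ F^n$ and $\sum_j\gamma_jG_j^{q^n}$ agree modulo $\omega$. So there is a form $D$ over $\sO$ with
$$H\circ F^n=\sum_{j}\gamma_jG_j^{q^n}+\omega D.$$
At $y$ we have $|G_j(y)|\leq|\omega|$ for all $j$, so the sum over $j$ has absolute value at most $|\omega|^{q^n}\leq|\omega|^{m+1}$. The ultrametric inequality gives the equivalence.
\end{proof}

\section{Periodic points}\label{secper}

\subsection{Passing to the reduction}
Let $y\in\Per$, say $F^n(y)=y$, and scale $y$ so that one of its coordinates equals $1$. The vectors $(\bar y_j^{\,q^n})_j$ and $(\bar y_j)_j$ are proportional and have a $1$ in the same place, so they are equal. Therefore
\begin{equation}\label{eqink}
\bar y\in k^{N+1}.
\end{equation}

For a set $E$ of forms over $k$, put
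$$Z(E):=\{y\in\Per\mid f(\bar y)=0\text{ for all }f\in E\},$$
and call the sets $Z(E)$ \emph{closed}.

\begin{lem}\label{lemclosed}
\leavevmode
\begin{enumerate}
\item[(i)] The intersection of any family of closed sets is closed, and equals the intersection of a finite subfamily.
\item[(ii)] Every closed set is $Z(E)$ for a finite set $E$. If $n$ is a common period of the forms in $E$, then $F^n(Z(E))=Z(E)$.
\item[(iii)] The image of a closed set under $F$ is closed.
\end{enumerate}
\end{lem}

\begin{proof}
The set $Z(E)$ depends only on the ideal generated by $E$. By the Hilbert basis theorem, a finite subset of $E$ generates this ideal. This gives (i) and the first part of (ii).

Note that $F$ permutes $\Per$. If $y\in\Per$ and $n$ is a period of $f$, then $f(\bar y)$ lies in the field $k$, so by \eqref{eqfrob} it vanishes exactly when $(f\circ F^n)(\bar y)$ does. This proves (ii).

By (ii), $F(Z(E))$ is the preimage of $Z(E)$ in $\Per$ under $F^{n-1}$. This preimage is the closed set defined by the forms $f\circ F^{n-1}$ with $f\in E$, which proves (iii).
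\end{proof}

\begin{pro}\label{proper}
For every form $H$ over $\sO$ and every $m\geq0$, the set
$$S(H,m):=\{y\in\Per\mid|H(y)|\leq|\omega|^m\}$$
is closed.
\end{pro}

\begin{proof}
We use induction on $m$, for all $H$ at once. We have $S(H,0)=\Per$. To pass from $m$ to $m+1$, expand $\bar H$ as in \eqref{eqexp}, put $Z:=Z(\{f_1,\dots,f_t\})$, and take $n$ and $D$ from Lemma \ref{lemkey}.

For $y\in\Per$ the values $f_j(\bar y)$ lie in $k$ by \eqref{eqink}, and the $c_j$ are linearly independent over $k$. Hence $\bar H(\bar y)=0$ implies $y\in Z$. It follows that $S(H,m+1)\subseteq Z=F^n(Z)$. Applying Lemma \ref{lemkey} to the points of $Z$, we get
$$S(H,m+1)=F^n\bigl(Z\cap S(D,m)\bigr).$$
This set is closed by the induction hypothesis and Lemma \ref{lemclosed}.
\end{proof}

\subsection{Proof of Theorem \ref{thmmm}}
Let $H_1,\dots,H_s$ be forms over $\sO$ defining $V$. Then
\begin{equation}\label{eqcap}
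V\cap\Per=\bigcap_{e=1}^s\,\bigcap_{m\geq0}S(H_e,m).
\end{equation}
By Proposition \ref{proper} and Lemma \ref{lemclosed}, this set is closed, so $F^\ell(V\cap\Per)=V\cap\Per$ for some $\ell\geq1$. The morphism $F^\ell$ is proper, so taking Zariski closures gives $F^\ell(V)=V$.\qed

\subsection{Proof of Theorem \ref{thmtv}}
By Lemma \ref{lemclosed}(i), there is $M$ such that the terms with $m\leq M$ suffice in \eqref{eqcap}. Hence every $y\in\Per$ with $d(y,V)\leq|\omega|^M$ lies in $V$. Take $\delta=|\omega|^M$.\qed

\begin{rem}
Up to this point, $\C_p$ may be replaced by any field $K$ with a nontrivial nonarchimedean absolute value of residue characteristic $p$. One chooses $\omega\neq0$ and lets $\Per$ be the set of periodic points in $\P^N(K)$.
\end{rem}

\section{Coherent backward orbits}\label{secback}

Fix a coherent backward orbit $(b_i)_{i\geq0}$. We run the same induction on sets of indices. The coordinates of $\bar b_i$ need not lie in $k$, so we replace linear independence by a comparison of absolute values.

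\subsection{Passing to the reduction}
All lifts to $\sO$ of a nonzero element $a\in A$ have the same absolute value, which exceeds $|\omega|$. Denote it by $|a|$, and put $|0|=0$. The ultrametric inequality holds in $A$. If $|a||a'|>|\omega|$, then $|aa'|=|a||a'|$, and otherwise $aa'=0$.

\begin{lem}\label{lembasis}
Every finite-dimensional $k$-subspace $W$ of $A$ has a basis $c_1,\dots,c_t$ with $|c_1|>\dots>|c_t|$.
\end{lem}

\begin{proof}
Every nonzero element of the residue field $\overline{\F}_p$ of $\sO$ lifts to a root of unity of order prime to $p$. Hence $k$ maps onto the residue field.

Suppose $W\neq0$, and choose $c_1$ of largest absolute value in some basis of $W$. For each $w\in W$ we have $|w|\leq|c_1|$, so there is $a\in k$ with $|w-ac_1|<|c_1|$. Thus $W=kc_1\oplus\{w\in W\mid|w|<|c_1|\}$, and we conclude by induction on $\dim W$.
\end{proof}

For a form $f$ over $k$, put
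$$I(f):=\{i\in\Z\mid f(\bar b_{i+n!})=0\text{ for all large }n\}.$$

\begin{lem}\label{lemdich}
If $\ell$ is a period of $f$, then $I(f)+\ell=I(f)$. We have $f(\bar b_i)=0$ for all $i\geq0$ in $I(f)$, and $|f(\bar b_i)|\to1$ as $i\to+\infty$ outside $I(f)$.
\end{lem}

\begin{proof}
For $i,r\geq0$, equation \eqref{eqfrob} shows that $f(\bar b_i)$ equals $f(\bar b_{i+r\ell})^{q^{r\ell}}$ up to a unit. So if $f(\bar b_i)\neq0$, then
$$|f(\bar b_{i+r\ell})|=|f(\bar b_i)|^{1/q^{r\ell}}\longrightarrow1\qquad(r\to\infty).$$
On each residue class modulo $\ell$, therefore, either $f(\bar b_i)=0$ for all $i\geq0$, or $|f(\bar b_i)|\to1$. Since $\ell$ divides $n!$ for large $n$, the set $I(f)$ is the union of the classes of the first kind.
\end{proof}

Call a subset of $\Z$ \emph{closed} if it equals $I(E):=\bigcap_{f\in E}I(f)$ for some set $E$ of forms over $k$. By its definition, $I(E)$ depends only on the ideal generated by $E$. So Lemma \ref{lemclosed}(i) holds for these sets too, and $E$ can be taken finite. By Lemma \ref{lemdich}, each closed set $C$ then satisfies $C+\ell=C$ for some $\ell\geq1$. Together with the equality $I(f)+1=I(f\circ F)$, this shows that all translates of a closed set are closed.

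\begin{pro}\label{proback}
For every form $H$ over $\sO$ and every $m\geq0$, there is a closed set $C(H,m)\subseteq\Z$ such that
\begin{enumerate}
\item[(i)] $|H(b_i)|\leq|\omega|^m$ for all $i\geq0$ in $C(H,m)$;
\item[(ii)] $|H(b_i)|>|\omega|^m$ for all large $i$ outside $C(H,m)$.
\end{enumerate}
\end{pro}

\begin{proof}
Take $C(H,0)=\Z$. To pass from $m$ to $m+1$, use Lemma \ref{lembasis} to choose the expansion \eqref{eqexp} with $|c_1|>\dots>|c_t|$. Put $I:=I(\{f_1,\dots,f_t\})$, and take $n$ and $D$ from Lemma \ref{lemkey}. Let $i\geq0$.

Suppose $i\notin I$, and let $j$ be the least index with $i\notin I(f_j)$. By Lemma \ref{lemdich}, the first $j-1$ terms of \eqref{eqexp} vanish at $\bar b_i$. By the same lemma, once $i$ is large, $|c_j||f_j(\bar b_i)|$ exceeds $|\omega|$ and each of $|c_{j+1}|,\dots,|c_t|$. The $j$-th term is then nonzero and dominates the others, so $\bar H(\bar b_i)\neq0$. Hence $|H(b_i)|>|\omega|\geq|\omega|^{m+1}$ for all large $i\notin I$.

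Suppose $i\in I$. Then $i+n\in I$, so all the $f_j$ vanish at $\bar b_{i+n}$. Lemma \ref{lemkey} with $y=b_{i+n}$ gives
$$|H(b_i)|\leq|\omega|^{m+1}\quad\Longleftrightarrow\quad|D(b_{i+n})|\leq|\omega|^m.$$
Thus the closed set $C(H,m+1):=I\cap(C(D,m)-n)$ satisfies (i) and (ii).
\end{proof}

Now let $V$ be defined by $H_1,\dots,H_s$, and let $C$ be the intersection of all the sets $C(H_e,m)$. It is closed, so $C+\ell=C$ for some $\ell\geq1$. Moreover there is $M$ such that the sets with $m\leq M$ already have intersection $C$. Proposition \ref{proback} therefore gives
\begin{equation}\label{eqback}
\begin{aligned}
&b_i\in V&&\text{for all }i\geq0\text{ in }C,\\
&d(b_i,V)>|\omega|^M&&\text{for all large }i\text{ outside }C.
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{thmlimit}}
By \eqref{eqback}, for large $i$ we have $n_i\in C$, and hence $b_{n_i}\in V$. In particular $C$ contains a residue class modulo $\ell$. Given any $i\geq0$, choose $0\leq j<\ell$ with $i+j\in C$. Then $b_i=F^j(b_{i+j})\in F^j(V)$.\qed

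\subsection{Proof of Corollary \ref{cortv}}
By \eqref{eqback}, only finitely many $i$ satisfy $0<d(b_i,V)\leq|\omega|^M$. Take $c>0$ smaller than $|\omega|^M$ and than these finitely many distances.\qed

\subsection{Proof of Theorem \ref{thmdml}}
By \eqref{eqback}, the set $S:=\{b_i\mid i\in C,\ i\geq\ell\}$ is contained in $V$ and contains all but finitely many of the $b_i$ lying in $V$. As $V$ is irreducible of positive dimension, $S$ is Zariski dense in $V$. Since $C+\ell=C$, we have $S\subseteq F^\ell(S)\subseteq V$. Taking Zariski closures gives $F^\ell(V)=V$.\qed

\section{Appendix}

Xie \cite[Corollary 6.2]{Xie} extends Theorems \ref{thmmm} and \ref{thmdml} to polarized lifts of Frobenius on projective varieties by constructing an equivariant embedding into $\P^N$. Our induction is local on the special fiber, so it needs neither the embedding nor the polarization.

\begin{thm}
Let $\fX$ be a proper scheme of finite presentation over $\sO$ with generic fiber $X$, and let $F$ be an $\sO$-endomorphism of $\fX$. Suppose that the special fiber of $(\fX,F)$ is the base change to $\overline{\F}_p$ of $(X_0,\Frob_q)$, where $X_0$ is of finite type over $\F_q$ and $\Frob_q$ is its $q$-power Frobenius. Then Theorems \ref{thmmm} and \ref{thmdml} hold with $X$ in place of $\P^N_{\C_p}$.
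\end{thm}

\begin{proof}
The residue field of $\sO$ is the direct limit of the rings $\sO/\omega\sO$ as $|\omega|\to1$. For schemes of finite presentation, the formation of sets of morphisms commutes with direct limits of base rings \cite[Th\'eor\`eme 8.8.2]{EGA}. We may therefore choose $\omega$ with $|p|\leq|\omega|<1$ such that
$$(\fX,F)\otimes_{\sO}A\simeq(X_0,\Frob_q)\otimes_{\F_q}A.$$

Cover $X_0$ by finitely many affine open sets. Each point $y\in X(\C_p)=\fX(\sO)$ reduces into one of them. Since $\Frob_q$ is the identity on the underlying space of $X_0$, the points $y$ and $F(y)$ reduce into the same members of the cover. Fix one member $U=\Spec R$, and consider only points reducing into $U$. The corresponding open part of the $\omega$-adic completion of $\fX$ is an $F$-stable affine formal scheme $\Spf B$ with $B/\omega B=R\otimes_{\F_q}A$. Elements of $B$ take values in $\sO$ at our points.

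Replace forms over $\sO$ by elements of $B$, and forms over $k$ by elements of the noetherian ring $R\otimes_{\F_q}k$. Coefficients are taken with respect to an $\F_q$-basis of $R$. Then \eqref{eqfrob} and \eqref{eqexp} hold as before. If $F^n(y)=y$, then $g(\bar y)^{q^n}=g(\bar y)$ for all $g\in R$, so every element of $R\otimes_{\F_q}k$ takes a value in $k$ at $\bar y$. This replaces \eqref{eqink}. The proofs of Propositions \ref{proper} and \ref{proback} use no other property of forms, so both propositions remain valid.

A point lies in $V$ if and only if, for every $m$, its reduction modulo $\omega^m$ lies in the schematic closure of $V$ in $\fX$. So $V$ is defined, among our points, by a family of inequalities $|H(y)|\leq|\omega|^m$ with $H\in B$.

By Proposition \ref{proper}, the periodic points of $V$ that reduce into $U$ form a closed set, which some iterate of $F$ maps onto itself. A common iterate works for all members of the cover, and Theorem \ref{thmmm} follows.

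A coherent backward orbit reduces into a single $U$. Let $C$ be the intersection of the sets $C(H,m)$ attached to the inequalities defining $V$. It is closed and is the intersection of finitely many of them. Hence $b_i\in V$ for all $i\geq0$ in $C$, and $b_i\notin V$ for all large $i$ outside $C$. This is all that the proof of Theorem \ref{thmdml} requires.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Buium}
A.~Buium, \emph{An approximation property for Teichm\"uller points}, Math. Res. Lett. \textbf{3} (1996), 453--457.

\bibitem{Buiumjets}
A.~Buium, \emph{Geometry of $p$-jets}, Duke Math. J. \textbf{82} (1996), 349--367.

\bibitem{GTZ}
D.~Ghioca, T.~J. Tucker and S.-W. Zhang, \emph{Towards a dynamical Manin--Mumford conjecture}, Int. Math. Res. Not. (2011), no.~22, 5109--5122.

\bibitem{Greenberg}
M.~J. Greenberg, \emph{Schemata over local rings}, Ann. of Math. \textbf{73} (1961), 624--648.

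\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{MS}
A.~Medvedev and T.~Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. \textbf{179} (2014), 81--177.

\bibitem{Peng}
W.~Peng, \emph{Unlikely intersection problems for restricted lifts of $p$-th power}, arXiv:2007.00802.

\bibitem{Qiu}
C.~Qiu, \emph{The Manin--Mumford conjecture and the Tate--Voloch conjecture for a product of Siegel moduli spaces}, arXiv:1903.02089.

\bibitem{Scholze}
P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012), 245--313.

\bibitem{TV}
J.~Tate and J.~F. Voloch, \emph{Linear forms in $p$-adic roots of unity}, Int. Math. Res. Not. (1996), no.~12, 589--601.

\bibitem{Voloch}
J.~F. Voloch, \emph{The $p$-adic distance of special points to subvarieties}, arXiv:2510.08786.

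\bibitem{Xie}
J.~Xie, \emph{Algebraic dynamics of the lifts of Frobenius}, Algebra Number Theory \textbf{12} (2018), 1715--1748. Numbering refers to arXiv:1602.04253.

\bibitem{Yang}
S.~Yang, \emph{Very sparse return sets in arithmetic dynamics}, arXiv:2609.32181.

\bibitem{Zhang}
S.-W. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.

\end{thebibliography}

\end{document}
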